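# A short Fourier proof of the endpoint Moser–Trudinger inequality for orthonormal families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Tran recently proved an endpoint Moser–Trudinger inequality for the density of an $H^1(\mathbb R^2)$-orthonormal family. Its rank-one case is the exact-growth inequality of Ibrahim, Masmoudi and Nakanishi. We give a short, self-contained proof of the whole theorem, including the rank-one case, with explicit constants. The tools are Plancherel's theorem and the inequalities of Bessel and Cauchy–Schwarz. We do not use rearrangement, heat kernels, or Moser's inequality.

## 1. Introduction

For $\alpha>0$ and $s\ge0$ let
$$
\Theta_\alpha(s)=\frac{e^{\alpha s}-1-\alpha s}{s}=\alpha\sum_{k\ge0}\frac{(\alpha s)^{k+1}}{(k+2)!},\qquad \Theta_\alpha(0)=0 .
$$
Functions $u_1,\dots,u_N\in H^1(\mathbb R^2;\mathbb C)$ are *$H^1$-orthonormal* if $\int(\nabla u_j\cdot\nabla\overline{u_n}+u_j\overline{u_n})\,dx=\delta_{jn}$. Their *density* is $\rho=\sum_n|u_n|^2$. Let $K_N(\alpha)$ be the supremum of $\int\Theta_\alpha(\rho)\,dx$ over all such families of $N$ functions. Unmarked integrals are over $\mathbb R^2$.

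**Theorem.** *Let $N\ge1$.*

**(a)** *Every $H^1$-orthonormal family of $N$ functions satisfies*
$$
\int\Theta_{4\pi}(\rho)\,dx\le 576\pi^2\Big(N-1+\int\rho\,dx\Big).
$$

**(b)** *$K_N(\alpha)=\infty$ for every $\alpha>4\pi$.*

**(c)** *$8\pi^2N\le K_N(4\pi)\le32\pi^2N$.*

With unspecified universal constants, this is the main theorem of Nguyen and Tran [NT, Theorem 1.1]. Their further results on the asymptotics of Dirichlet eigenfunctions are not considered here.

### Previous results

Moser [M] found the sharp coefficient $4\pi$ for one function on a bounded domain. Ruf [Ruf] obtained it on $\mathbb R^2$ under the constraint $\|u\|_{H^1}\le1$. Ibrahim, Masmoudi and Nakanishi [IMN] proved the exact-growth inequality
$$
\int\frac{e^{4\pi|u|^2}-1}{(1+|u|)^2}\,dx\le C\|u\|_2^2\qquad\text{for }u\in H^1(\mathbb R^2),\ \|\nabla u\|_2\le1, \tag{1}
$$
and showed that it implies Ruf's. Another proof of (1) is in [MS, Appendix B]. For orthonormal families on bounded domains, Arora, Nam and Nguyen [ANN] obtained exponential bounds linear in $N$ for coefficients below $4\pi$.

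The case $N=1$ of (a) is equivalent to (1) by dilation [NT], so a self-contained proof of the theorem has to prove (1). The proof in [NT], the only earlier one we know, has two unrelated parts.

- For $N\ge2$ it develops a heat-semigroup version of Rumin's method [Rum].
- For $N=1$ it combines symmetric rearrangement, the Pólya–Szegő inequality, an exterior estimate for radial functions, and Moser's sharp inequality on a disc.

The original proof of (1) also uses rearrangement and an exterior estimate, followed by a delicate summation over annuli.

### What is new

We derive both cases from one inequality, Lemma 1. It bounds $\int\Theta_{4\pi}(\rho)$ by a weighted $L^2$ norm in Fourier space, and the weight can be built from any bound on the low-frequency parts. The universal bound given by Bessel's inequality settles $N\ge2$ at once.

The main new point is that a bound adapted to the function settles $N=1$ as well (Lemma 2). The critical part of the estimate reduces to $\int_0^1A^2e^{-A^2h}\,dh\le1$, where $h$ is the Dirichlet energy above a given frequency. This removes rearrangement and Moser's theorem from the proof, and it gives (1) with an explicit constant.

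Several ingredients are borrowed. Cutting frequencies according to the level is due to Chemin and Xu [CX]. Combining this with Bessel's inequality is due to Rumin [Rum], and was applied to exponential integrals in [ANN]. Estimate (6) below is of Brezis–Gallouët type [BG], and our choice of its parameter is in the spirit of [IMM]. Splitting where a fixed fraction of the energy has been used occurs, in physical space, in [IMN]. The examples for the lower bounds are the usual ones, as in [M, NT].

### Notation

We use the unitary Fourier transform. For $U\in L^2(\mathbb R^2;\mathbb C^N)$ and $r\ge0$ put
$$
U_{\le r}(x)=\frac1{2\pi}\int_{|\xi|^2\le r}e^{ix\cdot\xi}\,\widehat U(\xi)\,d\xi .
$$
Radial integrals are computed by $\int f(|\xi|^2)\,d\xi=\pi\int_0^\infty f(r)\,dr$.

## 2. A weighted Fourier inequality

**Lemma 1.** *Let $U\in L^2(\mathbb R^2;\mathbb C^N)$. Let $b:[0,\infty)\to[0,\infty)$ be nondecreasing with $b(0)=0$, and suppose that $\sqrt{4\pi}\,|U_{\le r}(x)|\le b(r)$ for all $x$ and $r$. Then*
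$$
\int\Theta_{4\pi}(|U|^2)\,dx\le32\pi^2\int e^{\,b(|\xi|^2)^2}\,|\widehat U(\xi)|^2\,d\xi .
$$

*Proof.* Put $v=\sqrt{4\pi}\,|U|$ and fix $\lambda>0$. If $b(r)\le\lambda$, then $(v-\lambda)_+\le\sqrt{4\pi}\,|U-U_{\le r}|$. Apply Plancherel's theorem and let $r$ increase to $\sup\{r:b(r)\le\lambda\}$, which may be infinite. This gives
$$
\int(v-\lambda)_+^2\,dx\le4\pi\int_{b(|\xi|^2)>\lambda}|\widehat U|^2\,d\xi . \tag{2}
$$
For an integer $k\ge1$, multiply (2) by $2k\lambda^{2k-1}$ and integrate over $\lambda>0$. Since
$$
\int_0^v(v-\lambda)^2\,2k\lambda^{2k-1}\,d\lambda=\frac{v^{2k+2}}{(k+1)(2k+1)},
$$
Tonelli's theorem gives
$$
\int v^{2k+2}\,dx\le4\pi(k+1)(2k+1)\int b(|\xi|^2)^{2k}\,|\widehat U|^2\,d\xi . \tag{3}
$$
For $k=0$, (3) is Plancherel's theorem. Now sum over $k\ge0$, using
$$
\Theta_{4\pi}(|U|^2)=4\pi\sum_{k\ge0}\frac{v^{2k+2}}{(k+2)!}
\qquad\text{and}\qquad
\frac{(k+1)(2k+1)}{(k+2)!}\le\frac2{k!}. \qquad\square
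$$

**Application to orthonormal families.** Let $U=(u_1,\dots,u_N)$ be $H^1$-orthonormal, so that $|U|^2=\rho$. The functions $(1+|\xi|^2)^{1/2}\widehat u_n$ are orthonormal in $L^2$. By Bessel's inequality,
$$
4\pi|U_{\le r}(x)|^2\le\frac1\pi\int_{|\xi|^2\le r}\frac{d\xi}{1+|\xi|^2}=\ln(1+r).
$$
Lemma 1 with $b(r)^2=\ln(1+r)$ therefore gives
$$
\int\Theta_{4\pi}(\rho)\,dx\le32\pi^2\int(1+|\xi|^2)\,|\widehat U|^2\,d\xi=32\pi^2N. \tag{4}
$$

## 3. One function

For a single function $u$, the triangle inequality shows that the hypothesis of Lemma 1 holds with
$$
b(r)=\frac1{\sqrt\pi}\int_{|\xi|^2\le r}|\widehat u|\,d\xi . \tag{5}
$$

**Lemma 2.** *Let $u\in H^1(\mathbb R^2)$ with $\|\nabla u\|_2=1$. Put $m=\|u\|_2^2$ and define $b$ by (5). Then*
$$
\int e^{\,b(|\xi|^2)^2}\,|\widehat u|^2\,d\xi\le18\,m .
$$

*Proof.* Let
$$
h(r)=\int_{|\xi|^2>r}|\xi|^2|\widehat u|^2\,d\xi .
$$
This function is absolutely continuous and nonincreasing, with $h(0)=1$ and $h(\infty)=0$. Choose $r_0>0$ with $h(r_0)=\frac14$, and put $A=b(r_0)$. From
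$$
\tfrac34=\int_{|\xi|^2\le r_0}|\xi|^2|\widehat u|^2\,d\xi\le r_0m
$$
we get $A>0$ and $1/r_0\le4m$.

We apply the Cauchy–Schwarz inequality twice. On the disc $|\xi|^2\le r$, with the weight $|\xi|^2+\varepsilon/m$, it gives
$$
b(r)^2\le\big(1-h(r)+\varepsilon\big)\ln\Big(1+\frac{mr}{\varepsilon}\Big)\qquad(r\ge0,\ \varepsilon>0). \tag{6}
$$
On the annulus $r_0<|\xi|^2\le r$, with the weight $|\xi|^2$, it gives
$$
\big(b(r)-A\big)^2\le\tfrac14\ln\frac r{r_0}\qquad(r>r_0). \tag{7}
$$

Write $b=b(r)$ and $h=h(r)$. We claim that, for all $r\ge0$,
$$
e^{b^2}\le e+mr\big(4+4eA^2e^{-A^2h}\big). \tag{8}
$$

*Case 1: $r\le r_0$.* Here $h\ge\frac14$, so (6) with $\varepsilon=\frac14$ gives $e^{b^2}\le1+4mr$.

*Case 2: $r>r_0$ and $b>2A$.* Here $b/2\le b-A$, so (7) gives $e^{b^2}\le r/r_0\le4mr$.

*Case 3: $r>r_0$ and $b\le2A$.* Here $A\le b\le2A$. Use (6) with $\varepsilon=b^{-2}$, together with $\frac1{1-y}\ge1+y$ for $y=h-\varepsilon<1$:
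$$
\ln(1+mrb^2)\ge\frac{b^2}{1-h+\varepsilon}\ge b^2(1+h-\varepsilon)=b^2+b^2h-1 .
$$
Hence $e^{b^2}\le e^{1-b^2h}(1+mrb^2)\le e+4e\,mr\,A^2e^{-A^2h}$. This proves (8).

Now put $r=|\xi|^2$ in (8) and integrate against $|\widehat u|^2d\xi$. In the variable $r$, the measure $|\xi|^2|\widehat u|^2d\xi$ becomes $-h'(r)\,dr$. Substituting $h=h(r)$, we obtain
$$
\int e^{\,b(|\xi|^2)^2}|\widehat u|^2\,d\xi
\le em+m\int_0^1\big(4+4eA^2e^{-A^2h}\big)\,dh
\le(4+5e)\,m\le18\,m. \qquad\square
$$

Lemmas 1 and 2 give
$$
\int\Theta_{4\pi}(|u|^2)\,dx\le576\pi^2\,\|u\|_2^2 \tag{9}
$$
when $\|\nabla u\|_2=1$. If $t=\|\nabla u\|_2\in(0,1)$, apply this to $u/t$ and use $\Theta_{4\pi}(t^2s)\le t^2\Theta_{4\pi}(s)$, which is clear from the power series. If $t=0$, then $u=0$. So (9) holds whenever $\|\nabla u\|_2\le1$.

## 4. Proof of the theorem

**(a)** For $N=1$ use (9). For $N\ge2$ use (4) and $N\le2(N-1)$.

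**(b)** For $L>1$ take Moser's function $w(x)=\min\{L,\ln_+(1/|x|)\}$. It satisfies
$$
\|\nabla w\|_2^2=2\pi L,\qquad \|w\|_2^2\le\int_{|x|<1}\ln^2|x|\,dx=\frac\pi2 .
$$
Extend $u_1=w/\|w\|_{H^1}$ to an $H^1$-orthonormal family of $N$ functions. On the disc $|x|\le e^{-L}$,
$$
\rho\ge u_1^2\ge\frac{L^2}{2\pi(L+1)}\ge\frac{L-1}{2\pi}.
$$
Since $\Theta_\alpha$ is nonnegative and increasing,
$$
K_N(\alpha)\ge\pi e^{-2L}\,\Theta_\alpha\Big(\frac{L-1}{2\pi}\Big).
$$
For $\alpha>4\pi$ the right side tends to infinity as $L\to\infty$.

**(c)** The upper bound is (4). For the lower bound, fix $0\ne\psi\in C_c^\infty(\mathbb R^2)$ and let $\varphi_R$ be $\psi(\cdot/R)$ normalized in $H^1$. Any $N$ translates of $\varphi_R$ with disjoint supports are $H^1$-orthonormal. Since $\Theta_{4\pi}(s)\ge8\pi^2s$,
$$
K_N(4\pi)\ge8\pi^2N\,\|\varphi_R\|_2^2
=8\pi^2N\,\frac{R^2\|\psi\|_2^2}{R^2\|\psi\|_2^2+\|\nabla\psi\|_2^2}.
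$$
Let $R\to\infty$. $\qquad\blacksquare$

## 5. Two remarks

**The exact-growth inequality.** We have
$$
e^{4\pi s}-1=s\,\Theta_{4\pi}(s)+4\pi s\le(1+s)\,\Theta_{4\pi}(s).
$$
So (9) proves (1) with $C=576\pi^2$. We have not tried to optimize this constant.

**The term $N-1$ cannot be dropped from (a).** In [NT] this is deduced from Weyl's law. Here is a direct example. Take $\chi$ with $\|\chi\|_2=1$ whose Fourier transform is smooth, even and supported in $|\xi|<\frac12$, and put $c=\|\chi\|_{H^1}^2$. The functions
$$
(c+|k|^2)^{-1/2}e^{ik\cdot x}\chi(x),\qquad k\in\mathbb Z^2,\ |k|\le R,
$$
have unit $H^1$ norm and disjoint Fourier supports, so they are $H^1$-orthonormal. Their density is $\rho=S_R|\chi|^2$, where $S_R=\sum_{|k|\le R}(c+|k|^2)^{-1}\to\infty$ as $R\to\infty$. Since $\Theta_{4\pi}(s)\ge s^2$,
$$
\frac{\int\Theta_{4\pi}(\rho)\,dx}{\int\rho\,dx}\ge S_R\,\|\chi\|_4^4\to\infty .
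$$
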